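\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}[1]{\|#1\|}
\DeclareMathOperator{\red}{red}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Coarse embeddings of $c_0$]{Coarse embeddings of $c_0$ and three-space properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $c_0$ embeds coarsely into a Banach space $X$ and $Y$ is a closed subspace of $X$, then $c_0$ embeds coarsely into $Y$ or into $X/Y$. The same holds for coarse Lipschitz embeddings. Thus, in both categories, failing to be universal for separable metric spaces is a three-space property. Moreover, if one of the spaces $Y$, $X/Y$ is not coarsely universal, then the other one contains $c_0$ with the same compression as $X$. The main tool is a dichotomy for maps on the integer grid of $c_0$, which we derive from the dual Ramsey theorem of Carlson and Simpson.
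\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By a theorem of Aharoni \cite{Ah}, every separable metric space admits a bi-Lipschitz embedding into $c_0$. Hence a Banach space coarsely contains all separable metric spaces exactly when it coarsely contains $c_0$. We call such a space \emph{coarsely universal}, and we define \emph{coarse Lipschitz universal} spaces in the same way. Obstructions of two quite different kinds are known. Kalton \cite{K07} proved that a coarsely universal space cannot be reflexive, by means of a concentration phenomenon on the interlacing graphs which he called property $\mathcal Q$. He also showed that some iterated dual of such a space is nonseparable. Mendel and Naor \cite{MN} proved, using metric cotype, that it cannot have nontrivial type. On the other hand, universal spaces may be linearly very far from $c_0$. Kalton \cite{K04} found coarsely universal spaces with the Schur property, and Sari \cite{Sa} recently found a coarse Lipschitz universal separable dual. There is even a coarsely universal space of finite cotype \cite{Cot}. By Ribe's theorem (see \cite{BL}) this last space is not coarse Lipschitz universal, so the two notions differ.

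A property of Banach spaces is a \emph{three-space property} if $X$ has it whenever some closed subspace $Y$ and the quotient $X/Y$ have it. Enflo, Lindenstrauss and Pisier \cite{ELP} showed that superreflexivity is one. Another classical example is the property of containing no isomorphic copy of $c_0$ (see \cite{CG}), but in view of the spaces mentioned above this says nothing about coarse copies. The closest earlier result on the nonlinear question is due to Su\'arez \cite[Theorem~7.5]{Su}, who proved that property $\mathcal Q$ is a three-space property. However, property $\mathcal Q$ is only a sufficient condition for non-universality. The James space and the nonreflexive spaces of nontrivial type fail it \cite{K07}, although they are not coarsely universal.

In this paper we solve the three-space problem for coarse and coarse Lipschitz universality. We know of no earlier treatment of it, even for direct sums. The answer is the following (see Theorem~\ref{main}).

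\begin{theorem}\label{A}
Let $Y$ be a closed subspace of a Banach space $X$.
\begin{enumerate}[{\rm (i)}]
\item If $X$ is coarsely universal, then so is $Y$ or $X/Y$.
\item If $X$ is coarse Lipschitz universal, then so is $Y$ or $X/Y$.
\end{enumerate}
\end{theorem}

Consequently, unrelated obstructions can be combined freely. For instance, $c_0$ does not embed coarsely into any Banach space obtained by finitely many twisted sums from reflexive spaces, spaces of nontrivial type and the James space.

The first assertion has a quantitative form, also contained in Theorem~\ref{main}. Let $G\subset c_0$ be the set of all finitely supported sequences of nonnegative integers. It is coarsely as large as $c_0$ itself (see Lemma~\ref{reduction}).

\begin{theorem}\label{B}
Let $Y$ be a closed subspace of a Banach space $X$, let $\rho\colon\N\to\R$ be nondecreasing, and suppose that some Lipschitz map $f\colon G\to X$ satisfies
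$$
\n{f(x)-f(x')}\geq\rho(\n{x-x'})\quad\mbox{for }x\neq x'.
$$
If one of the spaces $Y$, $X/Y$ is not coarsely universal, then there is a Lipschitz map from $G$ into the other one which satisfies the same estimate with $\rho-b$ in place of $\rho$, for some constant $b$.
\end{theorem}

Passing to ultrapowers, we also obtain the local version of Theorem~\ref{A}(i): if all finite metric spaces embed equi-coarsely into $X$, then they do so into $Y$ or into $X/Y$ (Corollary~\ref{finite}). We do not settle the corresponding problems for bi-Lipschitz and uniform embeddings (see Remark~\ref{open}).

The usual scheme of a three-space argument is to find a large configuration which is small in the quotient and then to move it into the subspace ({\it cf.} \cite{ELP}, \cite[Section~7]{CDK} and \cite{Su}). Here the difficulty is to obtain such a configuration from the bare assumption that $X/Y$ is not universal. We equip each point of the grid with a nonincreasing majorant, and we call the points with a common majorant a \emph{fibre}. Proposition~\ref{dichotomy} says that a bounded map either separates points on a copy of the grid, or is nearly constant on every fibre of a smaller copy. Proposition~\ref{nocancel} says that separation within fibres is all that is needed to produce an embedding.

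Both propositions rest on the theorem of Carlson and Simpson \cite{CS}. The idea of applying it to universal metric spaces is due to Hubi\v{c}ka \cite{Hu}; see also \cite{BRHK}. Our coding of the grid uses the subtraction operation from Gowers' work on $c_0$ \cite{Go}.

\section{Grids and words}
We write $\N=\{1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$. A map $f$ between metric spaces is a \emph{coarse embedding} if
$$
\rho(d(x,x'))\leq d(f(x),f(x'))\leq\omega(d(x,x'))
$$
for some nondecreasing real functions $\rho,\omega$ with $\lim_{t\to\infty}\rho(t)=\infty$. It is a \emph{coarse Lipschitz embedding} if $\rho$ and $\omega$ can be taken affine. A family of spaces embeds \emph{equi-coarsely} if one pair $\rho,\omega$ serves for all its members.

\begin{definition}
For $n\in\N$ let $G_n=\{x\in G\colon\n{x}\leq n\}$ and
$$
D_n=\bigl\{(x,c)\in G_n\times G_n\colon c\mbox{ is nonincreasing and }x(i)\leq c(i)\mbox{ for all }i\bigr\},
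$$
with the metric $\max\{\n{x-x'},\n{c-c'}\}$. A \emph{fibre} of $D_n$ is the set of all points with a given second coordinate.

Let $\rho$ be a real function on $\N$ or on $[n]$. A map $f$ from $G$ or $G_n$ into a Banach space \emph{dominates} $\rho$ if $\n{f(x)-f(x')}\geq\rho(\n{x-x'})$ whenever $x\neq x'$. A map on $D_n$ \emph{dominates $\rho$ on fibres} if this inequality holds for any two distinct points of the same fibre.
\end{definition}

The projection $(x,c)\mapsto x$ is $1$-Lipschitz and isometric on fibres. So a map on $G_n$ dominating $\rho$ gives a map on $D_n$ dominating $\rho$ on fibres, with no increase of the Lipschitz constant.

\begin{lemma}\label{reduction}
A Banach space $X$ is coarsely universal if and only if some Lipschitz map $G\to X$ dominates a nondecreasing function tending to infinity. It is coarse Lipschitz universal if and only if this function can be taken of the form $at-b$ with $a>0$ and $b\geq 0$.
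\end{lemma}
\begin{proof}
Two points of $G$ at distance $d$ are joined in $G$ by $d$ steps of length one. Hence the restriction to $G$ of a coarse embedding of $c_0$ is Lipschitz. For the converse, compose with the map $\iota\colon c_0\to G$ given by
$$
\iota(x)=\bigl(\lfloor x(1)^+\rfloor,\lfloor x(1)^-\rfloor,\lfloor x(2)^+\rfloor,\lfloor x(2)^-\rfloor,\ldots\bigr),
$$
which satisfies $\frac12\n{x-x'}-1\leq\n{\iota(x)-\iota(x')}\leq\n{x-x'}+1$.
\end{proof}

By a \emph{word} over a finite set $A$ we mean a finite or infinite sequence of elements of $A$, called \emph{letters}. The \emph{reduced word} $\red(w)$ lists the distinct letters of $w$ in the order of their first appearance. A tuple of words of the same length will be regarded as one word over the product alphabet.

A surjection from $\N$ onto $\N$, or onto some $[k]$, is called \emph{rigid} if it maps every initial segment onto an initial segment. A composition of rigid surjections is rigid. If $\pi\colon\N\to\N$ is a rigid surjection, then $\pi(i)\leq i$ for all $i$, and $\red(w\circ\pi)=\red(w)$ for every infinite word $w$.

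\begin{definition}
Let $A_n$ be the alphabet consisting of the \emph{digits} $0,1,\ldots,n$ and the \emph{caps} $\hat0,\hat1,\ldots,\hat n$. A word $w\in A_n^\N$ is \emph{terminating} if it contains $\hat 0$. In this case we define its \emph{running cap} by
$$
c(i)=\min\bigl(\{n\}\cup\{t\colon\hat t\mbox{ is one of }w_1,\ldots,w_i\}\bigr).
$$
We set $x(i)=\min\{w_i,c(i)\}$ if $w_i$ is a digit, $x(i)=0$ otherwise, and $E(w)=(x,c)\in D_n$. If $w$ is not terminating, we set $E(w)=(0,0)$.

Two words are \emph{$r$-close} if they have their caps in the same positions and, at each position, the numerical values of their letters differ by at most $r$.
\end{definition}

The map $E$ has countable range and is locally constant on the open set of terminating words. Hence it is Borel for the product topology of $A_n^\N$.

\begin{lemma}\label{evaluation}
Let $w,w'\in A_n^\N$ be terminating and let $\pi\colon\N\to\N$ be a rigid surjection.
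\begin{enumerate}[{\rm (i)}]
\item If $w$ and $w'$ are $r$-close, then $E(w\circ\pi)$ and $E(w'\circ\pi)$ are at distance at most $r$.
\item Suppose that $w$ and $w'$ have the same caps in the same positions, and let $c$ be their running cap. Then $E(w\circ\pi)$ and $E(w'\circ\pi)$ lie in the same fibre, at distance
$$
\max_j\bigl|\min\{w_j,c(j)\}-\min\{w'_j,c(j)\}\bigr|,
$$
where $j$ runs over the positions of digits.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The words $w\circ\pi$ and $w'\circ\pi$ are terminating and $r$-close, and taking minima does not increase distances.

(ii) Write $\pi([i])=[e(i)]$. The running cap of both $w\circ\pi$ and $w'\circ\pi$ at $i$ equals $c(e(i))$, so the two points lie in one fibre. We have $e(i)\geq\pi(i)$, with equality when $i$ is the first preimage of $\pi(i)$. It remains to note that $c$ is nonincreasing and that $|\min\{a,t\}-\min\{a',t\}|$ is a nondecreasing function of $t$.
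\end{proof}

Now we code points of the grid by words. For $x\in G_n$ let $m_i=\max_{j\geq i}x(j)$, and let
$$
w(x)=P\,C_1V_1\,C_2V_2\,C_3V_3\cdots\in A_n^\N
$$
be the concatenation of the following blocks of length $n+1$:
$$
P=(0,1,\ldots,n),\qquad C_i=\bigl(\widehat{\max\{m_i,t\}}\bigr)_{t=n,n-1,\ldots,0},\qquad V_i=\bigl((x(i)-t)^+\bigr)_{t=0,1,\ldots,n}.
$$

\begin{lemma}\label{code}
Let $x,x'\in G_n$.
\begin{enumerate}[{\rm (i)}]
\item The words $w(x)$ and $w(x')$ are terminating and $\n{x-x'}$-close.
\item $\red(w(x))=(0,1,\ldots,n,\hat n,\widehat{n-1},\ldots,\hat0)$.
\item Suppose that $x(i)-x'(i)=d>0$, and let $q$ be the last position of the block $V_i$. Then no cap smaller than $d$ occurs in $w(x)$ up to position $q$. The word $(w(x),w(x'))$ has the letter $(0,0)$ at position $q$, and each of the letters $(a,0)$, $0\leq a\leq d$, occurs in it before position $q$.
\end{enumerate}
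\end{lemma}
\begin{proof}
The numbers $m_i$ depend on $x$ in a $1$-Lipschitz way, are nonincreasing and eventually vanish. The block $C_i$ descends one step at a time from $\hat n$ to $\widehat{m_i}$. This gives (i) and (ii).

In (iii), all caps of $w(x)$ up to position $q$ are at least $m_i\geq x(i)\geq d$. The last letter of $V_i$ is $0$ in both words, and $(0,0)$ also occurs at the first position. For $1\leq a\leq d$, the index $t=x(i)-a$ satisfies $x'(i)\leq t<n$ and gives the letter $(a,0)$.
\end{proof}

\section{Ramsey-type results}
For $l\leq k$, let $R_{l,k}\subset[k]^\N$ be the set of rigid surjections from $\N$ onto $[k]$ which fix every point of $[l]$. A \emph{colouring} is a map with finitely many values. We state the dual Ramsey theorem in the following form. In the language of \cite{CS}, it concerns partitions with $k-l$ free blocks over an alphabet of $l$ symbols.

\begin{theorem}[{\cite[Theorem~2.2]{CS}}]\label{CSthm}
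For every Borel colouring of $R_{l,k}$ there is a rigid surjection $\pi\colon\N\to\N$, fixing every point of $[l]$, such that all the maps $\sigma\circ\pi$ with $\sigma\in R_{l,k}$ have the same colour.
\end{theorem}

A standard fusion argument gives the version that we need.

\begin{lemma}\label{fusion}
For each $l\in\N$, let $\mathcal A_l$ be a finite set and $\chi_l$ a Borel colouring of $\mathcal A_l^\N$. Then there is a rigid surjection $\pi\colon\N\to\N$ such that, for every $l$, the colour $\chi_l(w\circ\pi)$ depends only on $\red(w)$ and on the first $l$ letters of $w$.
\end{lemma}
\begin{proof}
First consider a single $l$ and a single Borel colouring $\chi$ of $\mathcal A_l^\N$. Given $w$, let $v$ be the finite word consisting of $w_1,\ldots,w_l$ followed by the other letters of $w$ in the order of their first appearance. Then $v$ is determined by $\red(w)$ and $w_1,\ldots,w_l$. Moreover, $w=v\circ\sigma$ for some $\sigma\in R_{l,k}$, where $k$ is the length of $v$. There are only finitely many possible words $v$. Apply Theorem~\ref{CSthm} once for each of them, to the colouring $\sigma\mapsto\chi(v\circ\sigma\circ\tau')$, where $\tau'$ is the composition of the surjections obtained so far. Earlier conclusions are preserved, since $R_{l,k}$ is closed under composition with rigid surjections fixing $[l]$. We get a rigid surjection $\tau$ fixing $[l]$ such that $\chi(w\circ\tau)$ depends only on $v$.

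Now let $\pi_0$ be the identity and $\pi_l=\tau_l\circ\pi_{l-1}$, where $\tau_l$ is given by the previous paragraph for the colouring $w\mapsto\chi_l(w\circ\pi_{l-1})$. Since $\tau_m(i)\leq i$ and $\tau_m$ fixes $[m]$, the pointwise limit
$$
\theta_l=\lim_{m\to\infty}\tau_m\circ\cdots\circ\tau_{l+1}
$$
exists for each $l\geq0$. It fixes $[l]$ and maps initial segments onto initial segments. It is also surjective, because a value $j$ taken at a stage $m\geq j$ is never changed afterwards. Put $\pi=\theta_0$. Then $w\circ\pi=(w\circ\theta_l)\circ\pi_l$, and $w\circ\theta_l$ has the same reduced word and the same first $l$ letters as $w$.
\end{proof}

The next result is the core of the paper. It turns one pair of distant points with close images into a whole copy of $D_m$ all of whose fibres have small images.

\begin{proposition}\label{dichotomy}
Let $h$ be a bounded map from $D_n$ into a Banach space and let $\gamma\colon[n]\to\N\cup\{0\}$. Then at least one of the following assertions holds:
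\begin{enumerate}[{\rm (a)}]
\item There is a $1$-Lipschitz map $\psi\colon G_n\to D_n$ such that $h\circ\psi$ dominates $\gamma$.
\item There are $m\in[n]$ with $\gamma(m)\geq1$ and a $1$-Lipschitz map $\Psi\colon D_m\to D_n$, carrying each fibre isometrically into a fibre, such that
$$
\n{h\Psi(y,c)-h\Psi(0,c)}<2\gamma(m)\quad\mbox{for all }(y,c)\in D_m.
$$
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{fusion} with $l=1$, there is a rigid surjection $\pi$ such that, for $w,w'\in A_n^\N$, the integer
\begin{equation}\label{colour}
\bigl\lfloor\n{hE(w\circ\pi)-hE(w'\circ\pi)}\bigr\rfloor
\end{equation}
depends only on $\red(w,w')$. The map $\psi(x)=E(w(x)\circ\pi)$ is $1$-Lipschitz by Lemmas~\ref{evaluation} and~\ref{code}. Suppose that it does not satisfy (a). Then there are $x,x'\in G_n$ at some distance $m\geq1$ with
\begin{equation}\label{badpair}
\n{h\psi(x)-h\psi(x')}<\gamma(m).
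\end{equation}
In particular $\gamma(m)\geq1$. We may assume that $x(i)-x'(i)=m$ for some $i$. Put $u=w(x)$ and $u'=w(x')$, and choose $N$ so that every letter of $(u,u')$ occurs among its first $N$ positions.

For $0\leq s\leq m$, let $p_s$ be the largest $p\leq N$ such that $u_1,\ldots,u_p$ contain no cap smaller than $s$. Let $U_s$ be the initial segment of $(u,u')$ of length $p_s$. Thus $p_m\leq\ldots\leq p_0=N$ and $\red(U_0)=\red(u,u')$. By Lemma~\ref{code}(iii),
\begin{equation}\label{vertical}
\mbox{the letters }(a,0),\ 0\leq a\leq m,\mbox{ occur in every }U_s.
\end{equation}

Let $B_s$ be obtained from $(u_1,\ldots,u_N)$ by replacing each cap $\hat t$ with $\widehat{\max\{s,t\}}$. This word agrees with $u$ on $[p_s]$, and its smallest cap is $\hat s$. By Lemma~\ref{code}(ii), each of its letters is one of $u_1,\ldots,u_{p_s}$. Therefore we can choose a word $B'_s$ of length $N$ such that
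\begin{equation}\label{blocks}
(B_s,B'_s)\mbox{ begins with }U_s\mbox{ and contains only letters of }U_s.
\end{equation}
For $(y,c)\in D_m$ consider the concatenations
$$
v(y,c)=B_{c(1)}\,y(1)\,B_{c(2)}\,y(2)\cdots\quad\mbox{and}\quad v'(c)=B'_{c(1)}\,0\,B'_{c(2)}\,0\cdots,
$$
where the numbers $y(j)$ and $0$ are read as digits. Define $\Psi(y,c)=E(v(y,c)\circ\pi)$.

Since $c(j)=0$ for large $j$, the word $v(y,c)$ is terminating. Points of $D_m$ at distance $r$ give $r$-close words, so $\Psi$ is $1$-Lipschitz. The caps of $v(y,c)$ do not depend on $y$, and the running cap at the digit $y(j)$ equals $c(j)\geq y(j)$. By Lemma~\ref{evaluation}(ii), $\Psi$ carries each fibre isometrically into a fibre.

As $c$ is nonincreasing, $U_{c(j)}$ is an initial segment of $U_{c(j+1)}$. Using \eqref{vertical} and \eqref{blocks}, we see by induction on $j$ that the initial segment of $(v(y,c),v'(c))$ ending with $(y(j),0)$ has the same reduced word as $U_{c(j)}$. Hence
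$$
\red(v(y,c),v'(c))=\red(u,u').
$$
Since $\gamma(m)$ is an integer, \eqref{colour} and \eqref{badpair} now yield
$$
\n{h\Psi(y,c)-hE(v'(c)\circ\pi)}<\gamma(m)\quad\mbox{for all }(y,c)\in D_m.
$$
The second vector here does not depend on $y$, so (b) follows from the triangle inequality.
\end{proof}

Our second application serves two purposes. It converts separation on fibres into separation of all pairs, and it allows us to add infinitely many maps without cancellation.

\begin{proposition}\label{nocancel}
Let $X$ be a Banach space. For each $l\in\N$, let $h_l\colon D_{n_l}\to X$ be a bounded map dominating $\rho_l$ on fibres, and let $L_l\geq l$ be an integer. Then there are $1$-Lipschitz maps $\psi_l\colon G_{n_l}\to D_{n_l}$ such that the maps $g_l=h_l\circ\psi_l$ have the following property. Let $l\in\N$, and for $j\leq L_l$ let $x_j,x'_j\in G_{n_j}$ and $\lambda_j,\lambda'_j\in[0,1]$. If $x_l(i)-x'_l(i)=d>0$ for some $i$, then
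$$
\Biggl\|\sum_{j=1}^{L_l}\bigl(\lambda_jg_j(x_j)-\lambda'_jg_j(x'_j)\bigr)\Biggr\|\geq\frac{\lambda_l\rho_l(d)}{2}-1.
$$
\end{proposition}
\begin{proof}
Let $\mathcal A_l=\prod_{j\leq L_l}(A_{n_j}\times A_{n_j})$. To a word $\mathbf w=(u^j,v^j)_{j\leq L_l}\in\mathcal A_l^\N$ we assign the function
$$
\Phi_l(\mathbf w)\colon(\lambda_j,\lambda'_j)_{j\leq L_l}\longmapsto\Biggl\|\sum_{j=1}^{L_l}\bigl(\lambda_jh_jE(u^j)-\lambda'_jh_jE(v^j)\bigr)\Biggr\|
$$
on $[0,1]^{2L_l}$. For fixed $l$ these functions are uniformly bounded and uniformly Lipschitz. So they can be divided into finitely many classes of diameter at most $1$ in the supremum norm. Let $\chi_l(\mathbf w)$ be the class of $\Phi_l(\mathbf w)$. This colouring is Borel, because $E$ is Borel and has countable range. Take $\pi$ from Lemma~\ref{fusion}.

Fix pairwise disjoint infinite sets $M_l\subset\N\setminus[l]$. For $x\in G_{n_l}$, let $w^l(x)$ be the word obtained by writing $w(x)$ along $M_l$ and the digit $0$ elsewhere. Then $\psi_l(x)=E(w^l(x)\circ\pi)$ defines a $1$-Lipschitz map.

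Given data as in the statement, put $\mathbf w=(w^j(x_j),w^j(x'_j))_{j\leq L_l}$. Let $S$ be the sum to be estimated, so that $\n{S}$ is the value of $\Phi_l(\mathbf w\circ\pi)$ at $(\lambda_j,\lambda'_j)_j$. Let $q\in M_l$ be the last position of the block $V_i$ in $w^l(x_l)$. At positions in $M_l$, all components of $\mathbf w$ with $j\neq l$ are $0$. Lemma~\ref{code}(iii) therefore shows that the letter of $\mathbf w$ at $q$ consists of zeros. This letter occurs before $q$, and so does the letter whose only nonzero entry is the digit $d$ in the component $w^l(x_l)$.

Let $\widetilde w$ be obtained from $w^l(x_l)$ by changing the digit at $q$ from $0$ to $d$, and let $\widetilde{\mathbf w}$ be the corresponding modification of $\mathbf w$. By the previous paragraph, $\widetilde{\mathbf w}$ and $\mathbf w$ have the same reduced word. They also have the same first $l$ letters, since $q>l$. Hence the vector
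$$
\widetilde S=S+\lambda_l\bigl(h_lE(\widetilde w\circ\pi)-h_lE(w^l(x_l)\circ\pi)\bigr)
$$
satisfies $\n{\widetilde S}\leq\n{S}+1$. The running cap of $w^l(x_l)$ at $q$ is at least $d$. So, by Lemma~\ref{evaluation}(ii), the points $E(\widetilde w\circ\pi)$ and $E(w^l(x_l)\circ\pi)$ lie in one fibre at distance $d$. Consequently, $\lambda_l\rho_l(d)\leq\n{\widetilde S-S}\leq2\n{S}+1$.
\end{proof}

\section{Criteria for universality}
We now pass from bounded grids to the whole of $G$. The two formulas used below are familiar. The first is the gluing along annuli from \cite{Ba}. The second is a sum over scales, as in Rosendal's construction of coarse embeddings into $X\oplus X$ \cite{Ro}. Proposition~\ref{nocancel} replaces the direct sum decompositions which usually provide the lower estimates.

\begin{theorem}\label{gluing}
Let $X$ be a Banach space and $\rho\colon\N\to\R$. Suppose that for every $n$ some $1$-Lipschitz map $D_n\to X$ dominates $\rho$ on fibres. Then some $54$-Lipschitz map $G\to X$ dominates $\rho/2-1$.
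\end{theorem}
\begin{proof}
Let $n_l=2^{l+1}$ and choose $h_l\colon D_{n_l}\to X$ as in the hypothesis. After a translation we have $h_l(0,0)=0$, so $h_l$ is bounded by $n_l$. Let $g_l$ be given by Proposition~\ref{nocancel} with $L_l=l+2$. Fix a $4$-Lipschitz function $\varphi\colon\R\to[0,1]$ which equals $1$ on $[1/2,1]$ and vanishes outside $(1/4,2)$. Define
$$
F(x)=\sum_{l=1}^\infty\varphi(2^{-l}\n{x})\,g_l(x\wedge n_l),
$$
where $x\wedge n_l$ is the coordinatewise minimum. Each summand has Lipschitz constant at most $1+4\cdot2^{-l}n_l=9$, and at most three summands are nonzero at any point. Thus $F$ is $54$-Lipschitz.

Let $\n{x-x'}=d>0$. We may assume that $x(i)-x'(i)=d$ for some $i$. Then $\n{x}\geq d$ and $\n{x'}\leq2\n{x}$. Choose $l\in\N$ with $2^{l-1}\leq\n{x}\leq2^l$. Both points belong to $G_{n_l}$, we have $\varphi(2^{-l}\n{x})=1$, and all summands with index greater than $l+2$ vanish at both points. Proposition~\ref{nocancel} gives $\n{F(x)-F(x')}\geq\rho(d)/2-1$.
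\end{proof}

Let us say that a map $h$ on $D_n$ is \emph{$s$-separating} if $\n{h(p)-h(p')}\geq s$ whenever $p$ and $p'$ lie in one fibre at distance $n$.

\begin{theorem}\label{onescale}
Let $X$ be a Banach space. Suppose that for every $s\in\N$ there are $n\in\N$ and an $s$-separating $1$-Lipschitz map $D_n\to X$. Then $X$ is coarsely universal.
\end{theorem}
\begin{proof}
In the hypothesis we necessarily have $n\geq s$. After rescaling, we therefore obtain $n_1<n_2<\ldots$ and $l$-separating, $2^{-l}$-Lipschitz maps $h_l\colon D_{n_l}\to X$. Choose $L_l\geq l$ with $2^{-L_l}n_{l+1}\leq1$. Let $g_l$ be given by Proposition~\ref{nocancel}, where $\rho_l(n_l)=l$ and $\rho_l=0$ elsewhere.

Identifying $\N\times(\N\cup\{0\})$ with $\N$, define $T_n\colon G\to G_n$ by
$$
(T_nx)(i,t)=\min\{(x(i)-t)^+,n\}.
$$
This map is $1$-Lipschitz and $T_n0=0$. If $x(i)-x'(i)\geq n$, then at the coordinate $(i,x'(i))$ the vectors $T_nx$ and $T_nx'$ take the values $n$ and $0$. The series
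$$
F(x)=\sum_{l=1}^\infty\bigl(g_l(T_{n_l}x)-g_l(0)\bigr)
$$
converges absolutely and defines a $1$-Lipschitz map. Suppose that $n_l\leq\n{x-x'}<n_{l+1}$. The terms with index greater than $L_l$ contribute at most $1$ to $\n{F(x)-F(x')}$. Applying Proposition~\ref{nocancel} to the other terms, with $x$ and $x'$ interchanged if necessary, we get $\n{F(x)-F(x')}\geq l/2-2$. Lemma~\ref{reduction} completes the proof.
\end{proof}

\section{The three-space theorem}
Throughout this section, $Y$ is a closed subspace of a Banach space $X$ and $Q\colon X\to X/Y$ is the quotient map. For a $1$-Lipschitz map $f\colon G\to X$ and $t\in\N$ we put
$$
\rho_f(t)=\inf\{\n{f(x)-f(x')}\colon\n{x-x'}=t\}.
$$
A pair at distance $t$ can be turned into a pair at distance $t+1$ by raising one coordinate of one point by $1$. Hence
\begin{equation}\label{modulus}
0\leq\rho_f(t)\leq t\quad\mbox{and}\quad\rho_f(t+1)\leq\rho_f(t)+1.
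\end{equation}

\begin{lemma}\label{key}
Let $f\colon G\to X$ be $1$-Lipschitz, $n\in\N$ and $\gamma\colon[n]\to\N\cup\{0\}$. Then at least one of the following assertions holds:
\begin{enumerate}[{\rm (a)}]
\item Some $1$-Lipschitz map $D_n\to X/Y$ dominates $\gamma$ on fibres.
\item There is $m\in[n]$ such that $s=\gamma(m)\geq1$ and, for every $k\in\N$ with $ks\leq m$, some $1$-Lipschitz map $D_k\to Y$ dominates on fibres the function
$$
t\longmapsto\frac{\rho_f(st)}{6s}-1.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Define $\bar f\colon D_n\to X$ by $\bar f(x,c)=f(x)$, and apply Proposition~\ref{dichotomy} to $h=Q\bar f$. Its first alternative gives (a). Otherwise, take $m$ and $\Psi$ from its second alternative, put $s=\gamma(m)$ and let $ks\leq m$. For $(y,c)\in D_k$ set
$$
v(y,c)=\bar f\Psi(sy,sc)-\bar f\Psi(0,sc).
$$
The map $v$ is $2s$-Lipschitz and $\n{Qv(p)}<2s$ for every $p\in D_k$. Choose $g(p)\in Y$ with $\n{g(p)-v(p)}<2s$. Distinct points of $D_k$ are at distance at least $1$, so $g$ is $6s$-Lipschitz.

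Let $(y,c)$ and $(y',c)$ be at distance $t\geq1$. Then $\Psi(sy,sc)$ and $\Psi(sy',sc)$ lie in one fibre at distance $st$, so their first coordinates are at distance $st$. The term $\bar f\Psi(0,sc)$ cancels in $v(y,c)-v(y',c)$, and we obtain
$$
\n{g(y,c)-g(y',c)}\geq\n{v(y,c)-v(y',c)}-4s\geq\rho_f(st)-4s.
$$
Thus $g/(6s)$ is the map required in (b).
\end{proof}

We can now prove Theorems~\ref{A} and~\ref{B}.

\begin{theorem}\label{main}
Let $Y$ be a closed subspace of a Banach space $X$.
\begin{enumerate}[{\rm (i)}]
\item Suppose that a Lipschitz map $G\to X$ dominates a nondecreasing function $\rho$. If one of the spaces $Y$, $X/Y$ is not coarsely universal, then some Lipschitz map from $G$ into the other one dominates $\rho-b$ for some constant $b$.
\item If $X$ is coarsely universal, then so is $Y$ or $X/Y$.
\item If $X$ is coarse Lipschitz universal, then so is $Y$ or $X/Y$.
\end{enumerate}
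\end{theorem}
\begin{proof}
(i) Multiplying the given map $f$ and the function $\rho$ by a positive constant, we may assume that $f$ is $1$-Lipschitz.

Assume first that $X/Y$ is not coarsely universal. By Theorem~\ref{onescale}, there is $s\in\N$ such that no $1$-Lipschitz map from any $D_n$ into $X/Y$ is $s$-separating. Given $k\in\N$, apply Lemma~\ref{key} with $n=ks$, $\gamma(n)=s$ and $\gamma=0$ elsewhere. Alternative (a) is excluded, and in (b) we must have $m=n$. Since $\rho_f(st)\geq\rho(st)\geq\rho(t)$, we obtain for every $k$ a $1$-Lipschitz map $D_k\to Y$ dominating $\rho/(6s)-1$ on fibres. Theorem~\ref{gluing} yields a Lipschitz map $F\colon G\to Y$ dominating $\rho/(12s)-3/2$. Then $12sF$ dominates $\rho-18s$.

Now assume that $Y$ is not coarsely universal. Choose $r\in\N$ such that no $1$-Lipschitz map from any $D_k$ into $Y$ is $r$-separating. Put $K=6r+7$ and $\gamma(t)=\lfloor\rho_f(t)/K\rfloor$. Suppose that alternative (b) of Lemma~\ref{key} holds for some $n$, with corresponding numbers $m$ and $s$. By \eqref{modulus} we have $s\leq m$, and $k=\lfloor m/s\rfloor$ satisfies
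$$
\rho_f(ks)\geq\rho_f(m)-s\geq(K-1)s=6(r+1)s.
$$
So the resulting map $D_k\to Y$ is $r$-separating, which is a contradiction. Thus (a) holds for every $n$. As $\gamma\geq\rho/K-1$, Theorem~\ref{gluing} yields a Lipschitz map $F\colon G\to X/Y$ dominating $\rho/(2K)-3/2$. Then $2KF$ dominates $\rho-3K$.

(ii) This follows from (i) and Lemma~\ref{reduction}.

(iii) Let $f\colon G\to X$ be $1$-Lipschitz with $\rho_f(t)\geq at-b$, where $a>0$ and $b\geq0$. Assume that $X/Y$ is not coarse Lipschitz universal. Fix $k\in\N$ and put $\gamma(t)=\lfloor t/k\rfloor$. By Theorem~\ref{gluing} and Lemma~\ref{reduction}, alternative (a) of Lemma~\ref{key} fails for some $n$. Hence (b) holds with some $m$ and $s=\lfloor m/k\rfloor\geq1$. Since $ks\leq m$, some $1$-Lipschitz map $D_k\to Y$ dominates on fibres the function
$$
\frac{ast-b}{6s}-1\geq\frac{at-b}{6}-1.
$$
The right-hand side does not depend on $k$. By Theorem~\ref{gluing} and Lemma~\ref{reduction}, $Y$ is coarse Lipschitz universal.
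\end{proof}

\begin{corollary}\label{finite}
If the family of all finite metric spaces embeds equi-coarsely into $X$, then it embeds equi-coarsely into $Y$ or into $X/Y$.
\end{corollary}
\begin{proof}
Let $\mathcal U$ be a free ultrafilter on $\N$. We claim that a Banach space $Z$ contains all finite metric spaces equi-coarsely if and only if its ultrapower $Z_{\mathcal U}$ is coarsely universal. Indeed, let $f_n$ be equi-coarse embeddings into $Z$ of an increasing sequence of finite sets exhausting $G$, with $f_n(0)=0$. Then $x\mapsto(f_n(x))_{\mathcal U}$ is a coarse embedding of $G$, and we compose it with the map $\iota$ from the proof of Lemma~\ref{reduction}. The converse holds because finite metric spaces embed isometrically into $c_0$ and $Z_{\mathcal U}$ is finitely representable in $Z$. Since $X_{\mathcal U}/Y_{\mathcal U}$ is isometric to $(X/Y)_{\mathcal U}$, it remains to apply Theorem~\ref{main}(ii).
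\end{proof}

\begin{rem}\label{open}
In Lemma~\ref{key} the values of $v$ are moved into $Y$ one at a time, which preserves no information at small scales. So if $c_0$ admits a bi-Lipschitz embedding into $X$, our argument gives only a coarse Lipschitz embedding into $Y$ or $X/Y$. We do not know whether Theorem~\ref{A} remains true for bi-Lipschitz or for uniform embeddings.
\end{rem}

\end{document}
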